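\documentclass[oneside]{amsart}
\usepackage{amssymb,mathtools,bm}
\usepackage{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\col}[2]{\substack{#1\\ #2}}
\newcommand{\form}[2]{\left[\substack{#1\\ #2}\right]}
\newcommand{\ba}{\bm{\alpha}}
\newcommand{\be}{\bm{e}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title[Translation invariance of iterated beta integrals]{A short proof of the translation invariance of iterated beta integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirose and Sato proved that a normalized iterated beta integral does not change when the same number is added to all of its exponent parameters. We give a short proof of this theorem, for all four types of endpoints and all paths allowed in the original statement. By induction and one integration by parts, the difference of the two sides is a holomorphic function of one variable with a zero of infinite order. No differential equation or series expansion is needed.
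\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{From Zhao and Zagier to translation invariance}

The \emph{multiple zeta values}
\[
\zeta(k_1,\dots,k_d)\coloneqq\sum_{0<m_1<\dots<m_d}\frac{1}{m_1^{k_1}\cdots m_d^{k_d}}
\qquad(k_1,\dots,k_{d-1}\ge1,\ k_d\ge2)
\]
and their variants satisfy many identities whose first proofs have little in common. Three examples are Zhao's 2-1 formula \cite{Zhao}, Zagier's 2-3-2 formula \cite{Zagier} and Ohno's relation \cite{Ohno}. Hirose and Sato \cite{HS} traced all three to one source. With the forms
\[
\form{x,y}{\alpha,\beta}(t)\coloneqq(t-x)^{-\alpha}(t-y)^{\beta-1}\,dt
\]
and a path $\gamma$ from $p\in\{z_0,\infty\}$ to $q\in\{z_{n+1},\infty\}$, they defined the \emph{iterated beta integral} and its normalization by
\begin{align}
B_\gamma\Bigl(\col{z_0}{\alpha_0}\Big|\cdots\Big|\col{z_{n+1}}{\alpha_{n+1}}\Bigr)
&\coloneqq\int_{0<s_0<\dots<s_n<1}\ \prod_{i=0}^{n}\form{z_i,z_{i+1}}{\alpha_i,\alpha_{i+1}}(t_i)
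\qquad(t_i=\gamma(s_i)),\label{eq:def}\\
\hat B_\gamma\Bigl(\col{z_0}{\alpha_0}\Big|\cdots\Big|\col{z_{n+1}}{\alpha_{n+1}}\Bigr)
&\coloneqq B_\gamma\Bigl(\col{z_0}{\alpha_0}\Big|\cdots\Big|\col{z_{n+1}}{\alpha_{n+1}}\Bigr)\Big/
B_\gamma\Bigl(\col{z_0}{\alpha_0}\Big|\col{z_{n+1}}{\alpha_{n+1}}\Bigr).\label{eq:defhat}
\end{align}
(We omit their superscripts $\mathrm f$ and $\infty$, which record $p$ and $q$.) Their main theorem, the \emph{translation invariance} (Theorem \ref{thm:main} below), says that under a topological condition on $\gamma$, the function $\hat B_\gamma$ depends on the exponents only through their differences. The formulas of Zhao and Zagier come from translation by $1/2$ with $z_i\in\{\pm1\}$. A later application to multiple $t$-values is given in \cite{CHS}.

\subsection{Differential equations vs a contiguous relation}

The proof in \cite[Sections 6 and 7]{HS} first computes the total differential in $z_0,\dots,z_{n+1}$ of a further renormalized integral. Induction then shows that the difference of the two sides is constant, and the constant is found from the asymptotics in three kinds of degeneration.

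We replace both steps by a three-term relation, which comes from carrying out the innermost integration in \eqref{eq:def}. Let $\Delta_{\ba}$ be the difference of the two sides, as a function of $z_1$ alone, and put $\be=(1,0,\dots,0)$. Once the theorem is known for shorter integrals, the relation becomes
\[
\Delta_{\ba}=(\text{nonzero constant})\cdot(z_1-z_0)\,\Delta_{\ba+\be}.
\]
Applied repeatedly, it gives $\Delta_{\ba}$ a zero of infinite order at $z_0$ or, read backwards, at $\infty$. Up to reversing $\gamma$, the topological condition says exactly that one of these two points lies in the domain of $\Delta_{\ba}$. Hence $\Delta_{\ba}=0$.

The three-term relation is not new. It is the easiest case, $i=0$, of the contiguous relations in \cite[Section 5]{HS}, which play no part in the original proof of the invariance. We reprove this case, and we use no result of \cite{HS}. Three other pieces of earlier work are close to our argument. For straight paths, the series in \cite[Section 8]{HS} visibly involve only differences of exponents; iterating the three-term relation would produce such series, but we never have to compute or sum them. The strategy of subtracting two copies of a difference equation inside an induction was used by Okuda and Ueno \cite[Section 7.2]{OU} to prove Ohno's relation. Finally, translation of the exponents is a scalar shift in a Fuchsian system of Okubo type, and the effect of such shifts on connection coefficients was studied in \cite{BJL}; that theory is not needed here.

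\subsection{Structure of the paper}

Section \ref{sec:analytic} checks the routine facts that \eqref{eq:def} converges and is analytic in its parameters. Section \ref{sec:contiguous} derives the three-term relation. Section \ref{sec:main} proves the theorem, and then allows $z_1,\dots,z_n$ to coincide with the endpoints, as they do in the applications.

\subsection{A note on paths and complex powers}

Paths are piecewise smooth, and $\gamma((0,1))\subset\CC\setminus\{z_0,\dots,z_{n+1}\}$. Self-intersections are allowed, and $\gamma$ also denotes the compact set $\gamma([0,1])\subset\PP^1$. As in \cite{HS}, paths wind only a bounded amount around their endpoints. We may therefore take both ends of $\gamma$ to be straight, since a homotopy in small neighborhoods of $p$ and $q$ affects neither the integrals nor the hypothesis of Theorem \ref{thm:main}. Thus the initial piece of $\gamma$ is
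\begin{equation}\label{eq:straight}
t=p+ux\quad(p\ne\infty)\qquad\text{or}\qquad t=u/x\quad(p=\infty),\qquad 0\le x\le1,
\end{equation}
for some $u\in\CC^\times$, and similarly at $q$.

For each index $i$, all powers of $t-z_i$ are formed with one continuous branch of $\log(t-z_i)$ along $\gamma$. The choices for $1\le i\le n$ cancel in \eqref{eq:def}, and the other two cancel in \eqref{eq:defhat}. We call $\gamma$ \emph{nontrivial} if \eqref{eq:defhat} makes sense, that is, if its denominator is not identically zero in the exponents. This requires $z_0\ne z_{n+1}$, which we assume throughout.

\section{Convergence and analytic dependence on the parameters}\label{sec:analytic}

In this section, we fix a convenient domain of convergence. Put $\ba=(\alpha_0,\dots,\alpha_{n+1})$. We abbreviate \eqref{eq:def} to $B(\ba)$ and \eqref{eq:defhat} to $\hat B(\ba)=B(\ba)/b(\ba)$. Running through the path backwards gives
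\begin{equation}\label{eq:reversal}
B_\gamma\Bigl(\col{z_0}{\alpha_0}\Big|\cdots\Big|\col{z_{n+1}}{\alpha_{n+1}}\Bigr)
=(-1)^{n+1}B_{\gamma^{-1}}\Bigl(\col{z_{n+1}}{1-\alpha_{n+1}}\Big|\cdots\Big|\col{z_0}{1-\alpha_0}\Bigr).
\end{equation}
With $a_i=\Re(\alpha_i)$, let $\Omega\subset\CC^{n+2}$ be the nonempty open set defined by
\[
\begin{cases}
a_0<\min(0,a_1,\dots,a_n)&\text{if }p=z_0,\\
a_0>\max(0,a_1,\dots,a_{n+1})&\text{if }p=\infty,
\end{cases}
\qquad
\begin{cases}
a_{n+1}>\max(1,a_1,\dots,a_n)&\text{if }q=z_{n+1},\\
a_{n+1}<\min(1,a_0,\dots,a_n)&\text{if }q=\infty.
\end{cases}
\]
The reversal \eqref{eq:reversal} interchanges the conditions at $p$ and $q$. Both conditions persist when some of $\alpha_1,\dots,\alpha_n$ are deleted. Note also that
\begin{equation}\label{eq:nonzero}
\alpha_0\notin\{0,\alpha_1,\dots,\alpha_{n+1}\}\qquad(\ba\in\Omega).
\end{equation}

\begin{lem}\label{lem:analytic}
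The following hold.
\begin{enumerate}
\item The integral $B(\ba)$ converges absolutely on $\Omega$ and extends meromorphically to $\CC^{n+2}$.
\item For $n\ge1$ and $\ba\in\Omega$, it is a holomorphic function of $z_1\in\PP^1\setminus\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We use the standard argument (compare \cite[Section 3]{HS}). Cutting $\gamma$ into its two straight ends and a middle part writes $B(\ba)$ as a finite sum of products of three iterated integrals. The middle factors are entire, so by reversal it suffices to treat the initial piece \eqref{eq:straight}. Put $c_j=-\alpha_j$ if $p=\infty$, $c_j=\alpha_j$ if $p=z_j$, and $c_j=0$ otherwise. On this piece, the $j$-th form in \eqref{eq:def} is $x^{c_{j+1}-c_j}\,dx/x$ times a function that is smooth on $[0,1]$ and entire in $\ba$. The substitution $x_j=y_jy_{j+1}\cdots y_k$ turns the integral over $0<x_0<\dots<x_k<1$ into
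\[
\int_{[0,1]^{k+1}}h(y_0,\dots,y_k;\ba)\prod_{j=0}^k y_j^{c_{j+1}-c_0-1}\,dy_j,
\]
where $h$ is smooth in the $y_j$ and entire in $\ba$. This converges absolutely on $\Omega$, where $\Re(c_{j+1}-c_0)>0$, and repeated integration by parts in each $y_j$ continues it meromorphically.

(2) The variable $z_1$ occurs only in the factor $K(z_1)=(t_0-z_1)^{\alpha_1-1}(t_1-z_1)^{-\alpha_1}$, which does not depend on the branch of $\log(t-z_1)$. Fix $y\in\CC\setminus\gamma$. For $z_1$ near $y$, the ratio $(t-z_1)/(t-y)$ is uniformly close to $1$ on $\gamma$. Hence $K(z_1)/K(y)$ is holomorphic in $z_1$ and uniformly bounded, and (1) shows that $B(\ba)$ is holomorphic at $y$. If $\infty\notin\gamma$, then $K(z_1)/K(y)\to0$ uniformly as $z_1\to\infty$, so the singularity at $\infty$ is removable.
\end{proof}

\section{A contiguous relation}\label{sec:contiguous}

In this section, we carry out the one computation that the proof needs. Recall that $\be=(1,0,\dots,0)$. For $n\ge1$, let $B'(\ba)$ and $\hat B'(\ba)$ be obtained from $B(\ba)$ and $\hat B(\ba)$ by deleting the entry $(z_1,\alpha_1)$.

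\begin{prop}\label{prop:contiguous}
Let $n\ge1$ and $\ba,\ba+\be\in\Omega$. Then $b(\ba)\ne0$ if and only if $b(\ba+\be)\ne0$, and in that case
\begin{equation}\label{eq:contiguous}
(\alpha_1-\alpha_0)\,\hat B(\ba)-(\alpha_{n+1}-\alpha_0)\,\frac{z_1-z_0}{z_{n+1}-z_0}\,\hat B(\ba+\be)=\hat B'(\ba).
\end{equation}
\end{prop}

\begin{proof}
For $j\in\{1,n+1\}$, the function $g_j(t)=(t-z_0)^{-\alpha_0}(t-z_j)^{\alpha_j}$ satisfies
\begin{equation}\label{eq:exact}
(\alpha_j-\alpha_0)\form{z_0,z_j}{\alpha_0,\alpha_j}+\alpha_0(z_j-z_0)\form{z_0,z_j}{\alpha_0+1,\alpha_j}=dg_j.
\end{equation}
By the definition of $\Omega$, both $g_1$ and $g_{n+1}$ tend to $0$ at $p$, and $g_{n+1}$ tends to $0$ at $q$.

Put $dg_1$ in place of the first form in \eqref{eq:def} and integrate over $t_0$, from $p$ to $t_1$. The result is $g_1(t_1)$, and $g_1\cdot\form{z_1,z_2}{\alpha_1,\alpha_2}=\form{z_0,z_2}{\alpha_0,\alpha_2}$. Therefore
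\begin{equation}\label{eq:numerator}
(\alpha_1-\alpha_0)B(\ba)+\alpha_0(z_1-z_0)B(\ba+\be)=B'(\ba).
\end{equation}
Integrating \eqref{eq:exact} with $j=n+1$ along $\gamma$ gives
\begin{equation}\label{eq:denominator}
(\alpha_{n+1}-\alpha_0)b(\ba)+\alpha_0(z_{n+1}-z_0)b(\ba+\be)=0.
\end{equation}
Both coefficients in \eqref{eq:denominator} are nonzero by \eqref{eq:nonzero}, which proves the first claim. Dividing \eqref{eq:numerator} by $b(\ba)$ and using \eqref{eq:denominator} proves the second.
\end{proof}

\section{Translation invariance}\label{sec:main}

We can now prove the main theorem of \cite{HS}, in the generality of \cite[Section 7]{HS}. We write $\ba+\lambda$ for $(\alpha_0+\lambda,\dots,\alpha_{n+1}+\lambda)$.

\begin{thm}[Hirose--Sato]\label{thm:main}
Let $n\ge0$ and $z_0,\dots,z_{n+1}\in\CC$, and let $\gamma$ be a nontrivial path from $p\in\{z_0,\infty\}$ to $q\in\{z_{n+1},\infty\}$. Choose $w\in\{z_0,z_{n+1},\infty\}\setminus\{p,q\}$, and let $D$ be the connected component of $\PP^1\setminus\gamma$ containing $w$. If $z_1,\dots,z_n\in D$, then for every $\lambda\in\CC$,
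\[
\hat B_\gamma\Bigl(\col{z_0}{\alpha_0+\lambda}\Big|\cdots\Big|\col{z_{n+1}}{\alpha_{n+1}+\lambda}\Bigr)
=\hat B_\gamma\Bigl(\col{z_0}{\alpha_0}\Big|\cdots\Big|\col{z_{n+1}}{\alpha_{n+1}}\Bigr)
\]
as meromorphic functions of $\ba\in\CC^{n+2}$.
\end{thm}

\begin{proof}
By \eqref{eq:reversal}, we may assume $w\in\{z_0,\infty\}$. We use induction on $n$. For $n=0$, both sides are $1$. Let $n\ge1$. By the identity theorem in $(\ba,\lambda)$, it is enough to treat the nonempty open set
\[
U=\{(\ba,\lambda)\mid\ba,\ba+\lambda\in\Omega,\ \ b(\ba)\,b(\ba+\lambda)\ne0\},
\]
which does not depend on $z_1$. Fix $\gamma$ and all the $z_i$ except $z_1$. For $(\ba,\lambda)\in U$, the difference
\[
\Delta_{\ba}(z_1)\coloneqq\hat B(\ba+\lambda)-\hat B(\ba)
\]
is holomorphic on $D$ by Lemma \ref{lem:analytic}(2).

Replacing $\ba$ by $\ba+\lambda$ leaves the coefficients of \eqref{eq:contiguous} unchanged. By the induction hypothesis, it also leaves the right-hand side unchanged. Subtracting, we get
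\begin{equation}\label{eq:key}
(\alpha_1-\alpha_0)\,\Delta_{\ba}(z_1)=(\alpha_{n+1}-\alpha_0)\,\frac{z_1-z_0}{z_{n+1}-z_0}\,\Delta_{\ba+\be}(z_1)
\end{equation}
whenever $(\ba,\lambda)$ and $(\ba+\be,\lambda)$ lie in $U$. Both differences of exponents here are nonzero by \eqref{eq:nonzero}.

If $w=z_0$, then $p=\infty$, so $\Omega$ is stable under $\ba\mapsto\ba+\be$. If $w=\infty$, then $(p,q)=(z_0,z_{n+1})$, so $\Omega$ is stable under $\ba\mapsto\ba-\be$. By the first claim of Proposition \ref{prop:contiguous}, $U$ is stable under the same shift. We may therefore iterate \eqref{eq:key} and obtain, with constants $C_k$ independent of $z_1$,
\[
\Delta_{\ba}(z_1)=C_k\,(z_1-z_0)^k\,\Delta_{\ba+k\be}(z_1)
\qquad
\begin{cases}
\text{for all }k\ge0&\text{if }w=z_0,\\
\text{for all }k\le0&\text{if }w=\infty.
\end{cases}
\]
In both cases $(z_1-z_0)^k$ has a zero of order $|k|$ at $w$, and $\Delta_{\ba+k\be}$ is holomorphic at $w$. Thus $\Delta_{\ba}$ vanishes to infinite order at $w$. Since $D$ is connected, $\Delta_{\ba}=0$ on $D$.
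\end{proof}

In the applications to multiple zeta values, some of $z_1,\dots,z_n$ are endpoints of $\gamma$. This case follows by continuity.

\begin{cor}\label{cor:endpoints}
Theorem \ref{thm:main} remains true if each of $z_1,\dots,z_n$ either lies in $D$ or is a finite endpoint of $\gamma$ in the closure of $D$. In particular, for a simple path with $p\ne q$, it holds for all $z_1,\dots,z_n\in\CC\setminus\gamma((0,1))$.
\end{cor}

\begin{proof}
By the identity theorem, we may assume that $(\ba,\lambda)\in U$ and that $\Re(\alpha_i)$ and $\Re(\alpha_i+\lambda)$ lie in $(0,1)$ for $1\le i\le n$. Suppose that $z_i$ is an endpoint, where $1\le i\le n$, and let $z_i+[0,1]u$ be the straight end of $\gamma$ there. A small disc around $z_i$, slit along this segment, is connected, avoids $\gamma$ and meets $D$, so it lies in $D$. Replace each such $z_i$ by $z_i-\varepsilon u$ with small $\varepsilon>0$. Theorem \ref{thm:main} applies to the new points.

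The ratio $(t-z_i+\varepsilon u)/(t-z_i)$ is real and at least $1$ on the segment, and it tends to $1$ uniformly on the rest of $\gamma$. The exponents of $t-z_i$ in \eqref{eq:def} have negative real parts. Hence the integrands of $B(\ba)$ and $B(\ba+\lambda)$ are bounded by a constant times their absolute values at $\varepsilon=0$, which are integrable by Lemma \ref{lem:analytic}(1). Dominated convergence as $\varepsilon\to0$ gives the first assertion. The second follows because the complement of a simple arc in $\PP^1$ is connected and dense.
\end{proof}

\end{document}
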